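\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate,hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\smatrix}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
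\numberwithin{equation}{section}

\begin{document}
\title{A sharp Sturm bound for sign changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nonzero cusp form with real Fourier coefficients has coefficients of both signs. We show that in weight $k$ and level $N$ both signs occur among the first $O(k^2N+k\psi(N))$ coefficients, where $\psi(N)$ is the index of $\Gamma_0(N)$ in $\SL_2(\Z)$. This is the correct order of magnitude, uniformly for all even weights and all levels $N\geq 2$. In particular, in any fixed weight the first sign change occurs within a constant multiple of the Sturm bound. The upper bound also holds in odd and half-integral weight. We apply it to weakly holomorphic modular forms and to representation numbers of quadratic forms.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

In~\cite{Siegel}, Siegel found a linear relation among the initial Fourier coefficients of the modular forms of weight $k$ for $\SL_2(\Z)$. The relation comes from a weakly holomorphic form of weight $2-k$, and when $k\equiv 2\pmod 4$ its coefficients all have the same sign. For example, with $q=e^{2\pi iz}$, the form
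\[
\frac{E_4^2}{\Delta^2}=q^{-2}+528q^{-1}+86184+\cdots
\]
shows that a cusp form $\sum a(n)q^n$ of weight $18$ satisfies $a(2)+528a(1)=0$. In the same way, a nonzero cusp form of level one and weight $k\equiv2\pmod 4$ with real coefficients must change sign at some $n\leq k/12+1$.

In level $N$, a modular form of weight $k$ is determined by its coefficients up to the Sturm bound $k\psi(N)/12$, where
\[
\psi(N)=[\SL_2(\Z):\Gamma_0(N)]=N\prod_{p\mid N}\Big(1+\frac1p\Big).
\]
Siegel's result suggests that a sign change might occur in about the same range. This question, and the general problem of bounding the first sign change in terms of $k$ and $N$, are discussed in~\cite{Kohnen,Qu}.

For Hecke eigenforms one can use the multiplicativity of the coefficients, and strong bounds are known~\cite{KLSW,Matomaki}. Much less is known for arbitrary cusp forms. Choie and Kohnen~\cite{Choie-Kohnen} gave a bound which is polynomial in $k$ and $N$ when $N$ is squarefree, and He and Zhao~\cite{He-Zhao} improved it to $O((kN)^{2+\varepsilon})$. For general $N$, Cho, Jin, and Lim obtained $O(k^{6+\varepsilon}N^{9+\varepsilon})$; see~\cite[Section 1]{Jenkins-Rouse}. Chen, Lau, and Wang~\cite{CLW} found a variant of the method of Choie and Kohnen which avoids newform theory and applies at every level and in half-integral weight. In the other direction, Jenkins and Rouse~\cite{Jenkins-Rouse} showed that when $4\mid k$, the first Poincar\'e series of level one has no sign change up to $(k-1)^2/16\pi^2$. Thus the Sturm bound alone cannot be the answer in large weight.

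In this paper, we determine the order of magnitude of the latest possible first sign change. Let $k\in\frac12\Z$ be positive and let $\chi$ be a Dirichlet character modulo $N$. We write $M_k(N,\chi)$ for the space of holomorphic modular forms of weight $k$ and character $\chi$ for $\Gamma_0(N)$. When $k\notin\Z$, we assume that $4\mid N$ and follow the conventions of Shimura~\cite{Shimura}. Our main theorem is proven in Section~\ref{SecMain}.

\begin{theorem}\label{ThmUpper}
There is an absolute constant $C$ with the following property. Suppose that $f=\sum_{n\geq0}a(n)q^n\in M_k(N,\chi)$ is nonzero, has real coefficients, and vanishes at the cusp $0$. Then there are integers
\[
0\leq n_1,n_2\leq C\big(k^2N+k\psi(N)\big)
\]
such that $a(n_1)>0>a(n_2)$.
\end{theorem}

The theorem applies in particular to all cusp forms. Theta series show that the hypothesis at the cusp $0$ cannot be dropped.

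For $f$ as above, let $\fn(f)$ be the least $m$ such that both signs occur among $a(0),\dots,a(m)$. If $S_k(\Gamma_0(N))\neq\{0\}$, let $\fn(k,N)$ be the maximum of $\fn(f)$ over the nonzero forms in this space with real coefficients. In Section~\ref{SecLower} we show that both terms in Theorem~\ref{ThmUpper} are needed.

\begin{theorem}\label{ThmSharp}
Let $k$ be even and $N\geq2$, and suppose that $S_k(\Gamma_0(N))\neq\{0\}$. Then
\[
\fn(k,N)\asymp k^2N+k\psi(N),
\]
with absolute implied constants.
\end{theorem}

Thus in any fixed weight, the Sturm bound is correct for sign changes up to a constant factor.

\begin{remark}
In level one, Theorem~\ref{ThmUpper} and the example of Jenkins and Rouse give $\fn(k,1)\asymp k^2$ when $4\mid k$. When $k\equiv2\pmod 4$, Siegel's relation gives $\fn(k,1)\asymp k$. So the order of $\fn(k,N)$ is determined for every even $k$ and every $N$.
\end{remark}

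Our proof uses neither $L$-functions nor Hecke operators. We write a smoothed sum of the initial coefficients as an integral along a contour which passes close to the cusp $0$, where $f$ is small. The difficulty is to bound $f$ on the rest of the contour in terms of those same coefficients, without losing even a factor of $\log\log N$ in the final answer. We do this in Proposition~\ref{PropGrowth}, which is a quantitative form of Sturm's theorem. To prove it, we average the logarithm of the form along Brownian paths, and gain a fixed amount each time a path enters a new horodisc at a cusp equivalent to $\infty$. Counting these visits is a problem in metric Diophantine approximation, and the index $\psi(N)$ arises from this count.

By Serre duality, Theorem~\ref{ThmUpper} gives an analogue of Siegel's form in every even weight and every level.

\begin{theorem}\label{ThmDual}
Let $k\geq2$ be even, and let $X\geq C(k^2N+k\psi(N))$ be an integer. There is a weakly holomorphic modular form of weight $2-k$ for $\Gamma_0(N)$, with no poles away from the cusp $\infty$, whose expansion is
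\[
\sum_{n=1}^{X}c(n)q^{-n}+O(1)
\]
with every $c(n)$ a positive integer.
\end{theorem}

We prove this in Section~\ref{SecApplications}, where we also treat quadratic forms and the groups $\Gamma_1(N)$. Throughout the paper, implied constants are absolute.

\section{Modular forms and Ford discs}\label{SecSetup}

In this section, we fix notation and describe a modular form near the cusps that we will use. Let $f$ be as in Theorem~\ref{ThmUpper}, and put
\[
K=\lceil k\rceil,\qquad r=\frac{\psi(N)}N,\qquad s_n=\frac{2\pi n}N.
\]
Note that $1\leq K\leq 2k$. We work with the two functions
\[
F(w)=f(w/N)=\sum_{n\geq0}a(n)e^{is_nw}\qquad\text{and}\qquad g(z)=z^{-k}F(-1/z).
\]
The function $g$ is a constant multiple of the image of $f$ under the Fricke involution. It is therefore a holomorphic modular form of weight $k$ with period $1$ (see~\cite[Proposition 1.4]{Shimura} when $k\notin\Z$), and its constant term is zero by hypothesis. Like every holomorphic modular form, it satisfies
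\begin{equation}\label{EqPoly}
|g(z)|\leq C_f\big(1+(\im z)^{-k}\big)
\end{equation}
for some constant $C_f$. The size of $C_f$ will play no role.

\subsection{Cusps equivalent to infinity}

We call a reduced fraction $b/v$ with $v\geq1$ \emph{admissible} if $\gcd(v,N)=1$. For such a fraction we may choose
\[
\gamma=\begin{pmatrix}b&b'\\v&v'\end{pmatrix}\in\SL_2(\Z)\qquad\text{with } N\mid v'.
\]
The function $(\im w)^{k/2}|F(w)|$ is invariant under the matrices in $\SL_2(\Z)$ whose upper right entry is divisible by $N$, and $\smatrix0{-1}10\gamma$ is one of them. Hence for $z=\gamma w$ we have
\begin{equation}\label{EqFord}
|g(z)|=|vw+v'|^k|F(w)|,\qquad |vw+v'|=\frac1{|vz-b|}\leq\frac1{\im z}.
\end{equation}
Since $\im w=\im z/|vz-b|^2$, the half planes $\im w>1$ and $\im w\geq2$ correspond to the discs
\[
D_{b/v}=\Big\{z\in\H:\frac{\im z}{|vz-b|^2}>1\Big\},\qquad
D'_{b/v}=\Big\{z\in\H:\frac{\im z}{|vz-b|^2}\geq2\Big\}.
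\]
The $D_{b/v}$ are Ford discs, so they are pairwise disjoint. We refer to the sets $D'_{b/v}$ with $b/v$ admissible as the \emph{inner discs}. Their union is closed in $\H$.

\subsection{The cusp zero}

Define
\[
P=\sup_{\im z\geq1}(\im z)^k|g(z)|>0.
\]

\begin{lemma}\label{LemCusp}
Assume the notation above.
\begin{enumerate}
\item If $w=x+iy\in\H$ and $Y=y/|w|^2\geq1$, then
\[
|F(w)|\leq P\,(|w|/y)^k\min(1,e^{K-Y}).
\]
\item There is a point $w_*=x_*+iy_*$ with $\frac4{5K}\leq y_*\leq1$ and $|x_*|\leq y_*^2$ such that $|F(w_*)|\geq P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m(Y)=\max_x|g(x+iY)|$. As $g$ has no constant term, the maximum principle shows that $e^{2\pi Y}m(Y)$ is nonincreasing. So $e^YY^km(Y)$ is decreasing for $Y\geq K$. It follows that $Y^km(Y)\leq P\min(1,e^{K-Y})$ for all $Y\geq1$. For $z=-1/w$ we have $\im z=Y$ and $|F(w)|=(|w|/y)^kY^k|g(z)|$, which gives (1).

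It also follows that the supremum $P$ is attained at a point $z_*$ with $|\re z_*|\leq\frac12$ and $1\leq\im z_*\leq K$. Let $w_*=-1/z_*$. Then $|F(w_*)|=|z_*|^k|g(z_*)|\geq P$. The bounds on $x_*$ and $y_*$ follow from $(\im z_*)^2\leq|z_*|^2\leq\frac54(\im z_*)^2$.
\end{proof}

\section{Approximation by admissible fractions}\label{SecWalk}

In this section, we show that a random walk with shrinking steps passes close to many admissible fractions. For integers $t\geq1$, let
\[
y_t=4^{-t-1},\qquad \calV_t=\{v:2^{t-1}\leq v<2^t,\ \gcd(v,N)=1\}.
\]
Let $J_t\subseteq\R/\Z$ be the union of the intervals $|x-b/v|\leq y_t$, where $b/v$ runs over the reduced fractions with $v\in\calV_t$. These intervals are disjoint. We write
\[
\rho_t=|J_t|=2y_t\sum_{v\in\calV_t}\varphi(v),\qquad
\mu(t)=\rho_1+\dots+\rho_t,\qquad
\lambda_t=\sum_{v\in\calV_t}\frac1v.
\]

\begin{lemma}\label{LemMass}
For every $t\geq1$, we have $\mu(t)\gg t/r$ and $\lambda_t\ll\mu(t)/t$.
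\end{lemma}

\begin{proof}
Let $\sum'$ denote a sum over the positive integers less than $2^t$ and prime to $N$, so that $\mu(t)\asymp\sum'\varphi(v)/v^2$. Since $\sum_{j\geq0}\varphi(p^j)p^{-2j}=1+1/p$, we have
\[
t\ll\sum_{v<2^t}\frac{\varphi(v)}{v^2}\leq\prod_{p\mid N}\Big(1+\frac1p\Big)\sideset{}{'}\sum_v\frac{\varphi(v)}{v^2}\ll r\mu(t).
\]
Next, the identity $v=\sum_{d\mid v}\varphi(d)$ gives $\sum'1/v\leq\zeta(2)\sum'\varphi(d)/d^2\ll\mu(t)$. By Chebyshev's estimate for the von Mangoldt function,
\[
(t-1)|\calV_t|\ll\sideset{}{'}\sum_v\log v\leq\sideset{}{'}\sum_m\ \sum_{d<2^t/m}\Lambda(d)\ll2^t\sideset{}{'}\sum_m\frac1m\ll2^t\mu(t).
\]
This proves the second bound for $t\geq2$, and the case $t=1$ is clear.
\end{proof}

Let $(\xi_t)_{t\geq1}$ be the random walk on $\R/\Z$ in which $\xi_1$ is uniformly distributed and the increments $\xi_{t+1}-\xi_t$ are independent Cauchy variables of scale $y_t-y_{t+1}$. Here the Cauchy law of scale $\eta$ has density $\eta/(\pi(x^2+\eta^2))$ on $\R$. Each $\xi_t$ is uniformly distributed, and for $s<t$ the difference $\xi_t-\xi_s$ is Cauchy of scale $y_s-y_t\in[\frac34y_s,y_s]$. Let $\calF_s$ be the $\sigma$-algebra generated by $\xi_1,\dots,\xi_s$, and let $X_t$ be the indicator of the event $\xi_t\in J_t$. Thus $\Ex X_t=\rho_t$.

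The next lemma consists of two estimates of a standard kind in metric number theory. The second is a version of the overlap estimate of Duffin and Schaeffer~\cite{Duffin-Schaeffer}.

\begin{lemma}\label{LemCorr}
For $1\leq s<t$, we have
\[
\Ex\big|\Ex[X_t\mid\calF_s]-\rho_t\big|\ll s^{3/2}2^{s-t}
\qquad\text{and}\qquad
\Ex[X_sX_t]\ll\lambda_s\lambda_t.
\]
\end{lemma}

\begin{proof}
Let $h\neq0$, and let $d(h)$ be the number of positive divisors of $h$. The Ramanujan sum $\sum_{b}e^{2\pi ihb/v}$, taken over the reduced residues modulo $v$, has absolute value at most $\gcd(v,h)$. So the $h$th Fourier coefficient of the indicator function of $J_t$ is bounded by
\[
2y_t\sum_{v<2^t}\gcd(v,h)\leq 2y_t2^td(h)\leq2^{-t}d(h).
\]
The conditional expectation $\Ex[X_t\mid\calF_s]$ is the value at $\xi_s$ of the convolution of this indicator function with a Cauchy law. By Parseval's identity, its variance is at most
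\[
4^{-t}\sum_{h\neq0}d(h)^2e^{-4\pi|h|(y_s-y_t)}\ll s^34^{s-t},
\]
since $\sum_{h\leq x}d(h)^2\ll x\log^3(2x)$. This proves the first estimate.

For the second, let $v_1\in\calV_s$ and $v_2\in\calV_t$. Take reduced fractions $b_1/v_1$ and $b_2/v_2$ with $0\leq b_1<v_1$ and $b_2\in\Z$, and let $\Delta$ be their difference. The corresponding pair of intervals contributes
\[
\ll y_sy_t\cdot\frac{y_s}{y_s^2+\Delta^2}
\]
to $\Ex[X_sX_t]$. Let $m=\gcd(v_1,v_2)$. Since $v_1\neq v_2$, the number $\Delta$ is a nonzero multiple of $m/(v_1v_2)$, and each such multiple arises from at most $m$ pairs $(b_1,b_2)$. Comparing with an integral, we obtain
\[
\sum_{b_1,b_2}\frac{y_s}{y_s^2+\Delta^2}\leq m\cdot\frac{v_1v_2}m\int_\R\frac{y_s\,dx}{y_s^2+x^2}=\pi v_1v_2.
\]
As $y_sy_tv_1v_2\ll1/(v_1v_2)$, summing over $v_1$ and $v_2$ completes the proof.
\end{proof}

\begin{proposition}\label{PropWalk}
If $M\geq1$ and $\mu(T)\geq M$, then
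\[
\Prob\big(X_1+\dots+X_T\leq M/20\big)\ll M^{-4}.
\]
\end{proposition}

\begin{proof}
We may assume that $M$ is large and that $T$ is minimal, so that $\mu(T)\leq M+1$. Define $\ell_0=\lceil M/4\rceil$ and $\ell_{j+1}=\ell_j+\lceil20\log\ell_j\rceil$. For $j\geq1$, let $I_j$ be the set of $t\leq T$ with $\ell_j\leq t<\ell_{j+1}$, and put
\[
G_j=\sum_{t\in I_j}X_t,\qquad G_j'=\min(G_j,\sqrt M),\qquad Z_j=\Ex[G'_j\mid\calF_{\ell_{j-1}}].
\]
Since $\rho_t\leq1$ and $\ell_1\leq M/2$, we have $\sum_j\Ex G_j\geq M/2$. Taking $\calJ$ to be either the even or the odd positive integers, we may arrange that $\sum_{j\in\calJ}\Ex G_j\geq M/4$.

We first show that $Z_j$ is close to $\Ex G_j$. If $t\in I_j$ and $s=\ell_{j-1}$, then $t\ll s$ and $t-s\geq20\log s$. So the first bound in Lemma~\ref{LemCorr} is $O(t^{-12})$, and
\[
\sum_j\Ex\big|\Ex[G_j\mid\calF_{\ell_{j-1}}]-\Ex G_j\big|\ll\sum_{t\geq M/4}t^{-12}\ll M^{-4}.
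\]
We have $G_j'=G_j$ unless $|I_j|>\sqrt M$, in which case $\ell_j>e^{\sqrt M/21}$. For such $j$, Lemmas~\ref{LemMass} and~\ref{LemCorr} give
\[
\Ex[G_j-G'_j]\leq\Ex[G_j(G_j-1)]\ll\Big(\sum_{t\in I_j}\lambda_t\Big)^2\ll\Big(\frac{M\log\ell_j}{\ell_j}\Big)^2.
\]
These terms also have sum $O(M^{-4})$. Hence $\sum_j\Ex|Z_j-\Ex G_j|\ll M^{-4}$. By Markov's inequality,
\begin{equation}\label{EqComp}
\sum_{j\in\calJ}Z_j\geq M/5
\end{equation}
outside an event of probability $O(M^{-4})$.

Since $e^{-x}\leq1-x/2$ for $0\leq x\leq1$, we have
\[
\Ex\big[\exp(-G_j'/\sqrt M)\mid\calF_{\ell_{j-1}}\big]\leq\exp\big(-Z_j/(2\sqrt M)\big).
\]
The variable $G_j'$ is $\calF_{\ell_{j+1}}$-measurable, and consecutive elements of $\calJ$ differ by $2$. Conditioning successively, we find that
\[
\Ex\exp\Big(\frac1{\sqrt M}\sum_{j\in\calJ}\big(Z_j/2-G_j'\big)\Big)\leq1.
\]
If \eqref{EqComp} holds and $X_1+\dots+X_T\leq M/20$, then the exponent is at least $\sqrt M/20$. This has probability at most $e^{-\sqrt M/20}$, and the proposition follows.
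\end{proof}

\section{A quantitative form of Sturm's theorem}\label{SecGrowth}

In this section, we bound $g$ in terms of the first $O(k\psi(N))$ coefficients of $f$. No assumption on their signs is needed. We write $\log^+x=\max(\log x,0)$.

\begin{proposition}\label{PropGrowth}
There is an absolute constant $C_1$ with the following property. Suppose that $\sigma\geq C_1kr$ and that
\begin{equation}\label{EqHead}
\sum_{s_n\leq\sigma}|a(n)|\leq1.
\end{equation}
Then for all $z\in\H$ we have $\log^+|g(z)|\ll kr\big(1+(\im z)^{-1/4}\big)$.
\end{proposition}

We take $C_1\geq12$, so that $\sigma\geq6$. Define
\[
U(z)=\log^+|g(z)|\qquad\text{and}\qquad\theta(z)=1+k\log^+\frac1{\im z}.
\]
Let $(B_\tau)$ be planar Brownian motion started at $z\in\H$, and let $\tau_\infty$ be the time at which it reaches the real axis. We write $\Prob_z$ and $\Ex_z$ for the associated probability and expectation. We use the strong Markov property, conformal invariance, and the fact that the exit distribution from a half plane is given by the Poisson kernel; see~\cite{Morters-Peres}.

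Our first lemma describes the gain from one inner disc.

\begin{lemma}\label{LemDisc}
Assume \eqref{EqHead}. Let $z$ lie in an inner disc $D'_{b/v}$, and let $\beta$ be the exit time from $D_{b/v}$. Then
\[
U(z)\leq\max\Big(\theta(z),\ \Ex_z\big[\max(U,\theta)(B_\beta)\big]-\sigma+2\Big).
\]
\end{lemma}

\begin{proof}
With $\gamma$ as in \eqref{EqFord}, put $w=\gamma^{-1}z$ and $w'=\gamma^{-1}B_\beta$. Then $\im w\geq2$, and $w'$ has the Poisson distribution on the line $\im w'=1$ as seen from $w$. If $|F(w)|\leq2$, then \eqref{EqFord} gives $U(z)\leq\theta(z)$. So suppose that $|F(w)|>2$.

Let $F_1(w)=\sum_{s_n>\sigma}a(n)e^{is_nw}$. By \eqref{EqHead} we have $|F-F_1|\leq1$, and so
\[
|F(w)|\leq2|F_1(w)|,\qquad|F_1(w')|\leq2\max(|F(w')|,1).
\]
The function $e^{-i\sigma w}F_1(w)$ is holomorphic and bounded for $\im w\geq1$. The logarithm of its absolute value is therefore at most the Poisson integral of its boundary values, which says that
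\[
\log|F_1(w)|\leq\Ex_z\log|F_1(w')|-\sigma(\im w-1).
\]
Hence $\log|F(w)|\leq\Ex_z\log^+|F(w')|-\sigma+\log4$. Poisson's formula also gives $\log|vw+v'|=\Ex_z\log|vw'+v'|$. Adding $k$ times this identity and applying \eqref{EqFord} at both $z$ and $B_\beta$, we obtain the lemma.
\end{proof}

We now build a majorant for $U$. Let $L(\tau)$ be the number of distinct inner discs visited during the time interval $[0,\tau)$, and set
\[
\Xi=\sup_{0\leq\tau<\tau_\infty}\Big(\theta(B_\tau)-\frac\sigma2L(\tau)\Big),\qquad W(z)=\Ex_z\,\Xi.
\]
Taking $\tau=0$ shows that $W\geq\theta$.

\begin{lemma}\label{LemMajorant}
If $C_1$ is sufficiently large and $\sigma\geq C_1kr$, then $W(z)\ll kr\big(1+(\im z)^{-1/4}\big)$.
\end{lemma}

\begin{proof}
Let $y=\im z$ and $R=1+1/y$. Let $t_0$ be the least positive integer with $y_{t_0}\leq y/2$, so that $t_0\ll R^{1/4}$. For $t\geq t_0$, let $\tau_t$ be the first time at which $\im B_\tau=y_t$. Modulo $1$, the points $\re B_{\tau_t}$ form a random walk with the same increments as $(\xi_t)_{t\geq t_0}$. Its initial distribution is a Cauchy law of scale at least $y/2$, whose density on $\R/\Z$ is $O(R)$. So the probability of any event for this walk is $O(R)$ times its probability for $(\xi_t)_{t\geq t_0}$.

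If $|\re B_{\tau_t}-b/v|\leq y_t$ with $v\in\calV_t$, then
\[
\frac{\im B_{\tau_t}}{|vB_{\tau_t}-b|^2}\geq\frac1{2v^2y_t}\geq2,
\]
and so $B_{\tau_t}\in D'_{b/v}$. Different values of $t$ give different discs.

Choose $M_0\asymp R^{1/4}$ with $M_0\geq40t_0$, and let $M_j=2^jM_0$. By Lemma~\ref{LemMass} there is an absolute constant $C_2\geq1$ such that $T_j=\lceil C_2rM_j\rceil$ satisfies $\mu(T_j)\geq M_j$. Let $\calB_j$ be the event that $\re B_{\tau_t}\in J_t$ for at most $M_j/40$ integers $t$ in $[t_0,T_j]$. Since $t_0\leq M_j/40$, Proposition~\ref{PropWalk} gives
\[
\Prob_z(\calB_j)\ll RM_j^{-4}.
\]

For $\tau\leq\tau_{T_j}$ we have $\im B_\tau\geq y_{T_j}$, and hence $\theta(B_\tau)\leq C_3krM_j$ with $C_3$ absolute. Suppose that $\tau_{T_j}<\tau\leq\tau_{T_{j+1}}$ and that $\calB_j$ does not occur. Then
\[
\theta(B_\tau)-\frac\sigma2L(\tau)\leq2C_3krM_j-\frac{\sigma M_j}{80}\leq0,
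\]
provided that $C_1\geq160C_3$. It follows that
\[
W(z)\leq C_3krM_0+2C_3kr\sum_{j\geq0}M_j\Prob_z(\calB_j)\ll kr\big(M_0+RM_0^{-3}\big)\ll krR^{1/4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropGrowth}]
By Lemma~\ref{LemMajorant}, it suffices to show that $U\leq W$. Let $m=\sup_{\H}(U-W)$, which is finite by \eqref{EqPoly} and the inequality $W\geq\theta$. Suppose that $m>0$, and put $m'=\max(0,m-1)<m$.

First let $z$ lie in an inner disc, and let $\beta$ be as in Lemma~\ref{LemDisc}. Only one inner disc is visited before time $\beta$. So the strong Markov property gives $W(z)\geq\Ex_zW(B_\beta)-\sigma/2$. Since $\max(U,\theta)\leq W+m$ and $\sigma\geq6$, Lemma~\ref{LemDisc} yields
\begin{equation}\label{EqInner}
U(z)\leq\max\big(W(z),\,W(z)+m-\sigma/2+2\big)\leq W(z)+m'.
\end{equation}

Now let $z$ be arbitrary, and let $\alpha$ be the first time at which the path lies in an inner disc. Up to this time we have $L(\tau)=0$, and so $\theta(B_\tau)\leq\Xi$. As $\Xi$ is integrable and $\theta(B_\tau)\to\infty$ when $\tau\to\tau_\infty$, we have $\alpha<\tau_\infty$ almost surely. The function $U$ is continuous and subharmonic, and by \eqref{EqPoly} the variable $\sup_{\tau\leq\alpha}U(B_\tau)$ is integrable. Optional stopping and dominated convergence therefore give $U(z)\leq\Ex_zU(B_\alpha)$. The strong Markov property gives $W(z)\geq\Ex_zW(B_\alpha)$. Applying \eqref{EqInner} at $B_\alpha$, we conclude that $U(z)\leq W(z)+m'$. This contradicts the definition of $m$.
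\end{proof}

\section{The first sign change}\label{SecMain}

In this section, we prove Theorem~\ref{ThmUpper}. Let $A$ be a large absolute constant, to be chosen at the end, and put
\[
\sigma=AK(K+r),\qquad\eta=\frac{8K}\sigma,\qquad\delta=\frac1{2000},\qquad\nu(x)=\min(x^2,\delta^2).
\]
We write $o(1)$ for a quantity which tends to $0$ as $A\to\infty$, uniformly in $k$, $N$, $\chi$, and $f$.

\subsection{Construction of a kernel}

We need a rapidly decreasing function whose Fourier transform is nonnegative and compactly supported. Following Ingham~\cite{Ingham}, we take an infinite product of dilates of $\sinc w=(\sin w)/w$.

\begin{lemma}\label{LemKernel}
Let $A$ be sufficiently large. There is an even, continuous probability density $\varrho$, supported in $[-\sigma,\sigma]$, such that $E(w)=\int\varrho(s)e^{isw}\,ds$ satisfies
\[
|E(x+iy)|\leq e^{\sigma|y|-24\sigma\nu(x)}\cdot
\begin{cases}
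16^K(1+x^2/\eta^2)^{-2K}&\text{if }|x|\leq\delta,\\
e^{-c\sigma\sqrt{|x|}}&\text{if }|x|\geq\delta,
\end{cases}
\]
where $c>0$ is an absolute constant independent of $A$.
\end{lemma}

\begin{proof}
For real $x$ we have $|\sinc x|\leq(1+x^2/4)^{-1/2}$. This is clear when $x^2\geq4/3$, and otherwise it follows from $0<\sinc x\leq1-x^2/7$. The function $(1-iw/2)e^{iw}\sinc w$ is bounded on the upper half plane, so by the Phragm\'en--Lindel\"of principle it is bounded there by $1$. Hence
\begin{equation}\label{EqSinc}
|\sinc(x+iy)|\leq e^{|y|}(1+x^2/4)^{-1/2}.
\end{equation}

Let $M=\lfloor\delta\sigma/4\rfloor\geq\delta\sigma/8$, and define
\[
E(w)=\sinc(w/\eta)^{4K}\prod_{j\geq0}\sinc\Big(\frac w{4^j\delta}\Big)^{2^jM}.
\]
This is the characteristic function of a sum of independent random variables, each uniform on a symmetric interval. The half-lengths of the intervals add up to $4K/\eta+2M/\delta\leq\sigma$. So $E$ has the required form, and the exponential factors from \eqref{EqSinc} have product at most $e^{\sigma|y|}$.

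It remains to collect the decaying factors. The first term of $E$ contributes at most $\min\big(1,16^K(1+x^2/\eta^2)^{-2K}\big)$. Since $\log(1+u)\geq4u/5$ for $0\leq u\leq1/4$, the term $j=0$ contributes at most
\[
\exp\Big(-\frac{M\nu(x)}{10\delta^2}\Big)\leq e^{-25\sigma\nu(x)}.
\]
This proves the lemma for $|x|\leq\delta$. For $\delta\leq|x|<4\delta$ we use the spare factor $e^{-\sigma\delta^2}$. If $4^j\delta\leq|x|<4^{j+1}\delta$ with $j\geq1$, then the $j$th term contributes at most $(5/4)^{-2^{j-1}M}\leq e^{-c\sigma\sqrt{|x|}}$.
\end{proof}

\subsection{Proof of the upper bound}

Since $\sigma N\leq4A(k^2N+k\psi(N))$, Theorem~\ref{ThmUpper} follows by applying the next statement to $f$ and to $-f$.

\begin{theorem}\label{ThmUpperDetail}
Let $f$ be as in Theorem~\ref{ThmUpper}. If the absolute constant $A$ is sufficiently large, then $a(n)<0$ for some $n$ with $s_n\leq6\sigma$.
\end{theorem}

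\begin{proof}
Suppose instead that $a(n)\geq0$ whenever $s_n\leq6\sigma$. Let
\[
H=\sum_{s_n\leq4\sigma}a(n),
\]
and rescale $f$ by a positive constant so that $\max(H,P)=1$. We will reach a contradiction by showing that $H=o(1)$ and $P\leq H+o(1)$.

Proposition~\ref{PropGrowth} applies when $A\geq C_1$. Since $|F(w)|=|w|^{-k}|g(-1/w)|$, it shows that
\begin{equation}\label{EqLine}
|F(x+iy)|\leq\exp\big(C_4Kr(1+\sqrt{|x|})\big)\qquad\text{for }4\delta^2\leq y\leq1,
\end{equation}
where $C_4$ is absolute and independent of $A$.

For $x_0\in\R$ and $0<h\leq1/2$, let $\calC(x_0,h)$ be the contour
\[
w=x+iy=x_0+t+i\big(h+4\nu(t)\big),\qquad t\in\R.
\]
On it we have $|dw|\leq2\,dt$. We call the part with $|t|\leq\delta$ the \emph{arc}, and the rest the \emph{rays}. The bound \eqref{EqLine} holds on the rays. If $4x_0^2\leq h\leq1/4$, then on the arc we have $y\leq1/2$ and
\[
x^2\leq2x_0^2+2t^2\leq y/2\leq y-y^2.
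\]
In this case $|w|^2\leq y$, so Lemma~\ref{LemCusp}(1) holds on the arc.

\smallskip
\emph{The bound for $H$.} Let $\Psi(w)=E(w)\sin(5\sigma w)/(\pi w)$, and let $\calC=\calC(0,\eta)$. By Cauchy's theorem and Fourier inversion,
\[
\int_\calC\Psi(w)e^{isw}\,dw=\int_{s-5\sigma}^{s+5\sigma}\varrho(s')\,ds'.
\]
The right side is nonnegative. It equals $1$ for $0\leq s\leq4\sigma$ and $0$ for $s\geq6\sigma$. The series for $F$ converges absolutely and uniformly on $\calC$, so our assumption on the signs gives
\[
H\leq\int_\calC F(w)\Psi(w)\,dw.
\]
On $\calC$ we have $|\sin5\sigma w|\leq e^{5\sigma y}$ and $e^{6\sigma y-24\sigma\nu(t)}=e^{6\sigma\eta}=e^{48K}$. By Lemma~\ref{LemKernel} and \eqref{EqLine}, the rays contribute
\begin{equation}\label{EqRays}
\ll e^{48K}\int_\delta^\infty\exp\big(C_4Kr(2+\sqrt t)-c\sigma\sqrt t\big)\,dt=o(1),
\end{equation}
since $\sigma\geq AKr$ and $r\geq1$.

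On the arc, put $t=\eta u$. Then $|w|\geq\eta$ and $|w|/y\leq(1+u^2)^{1/2}$. Moreover, $Y=y/|w|^2$ satisfies
\[
\frac1Y=y+\frac{t^2}y\leq\eta+4\eta^2u^2+\eta u^2\leq2\eta(1+u^2)\leq\frac{16(1+u^2)}{AK}.
\]
By Lemmas~\ref{LemCusp} and~\ref{LemKernel}, the arc contributes
\[
\ll\int_\R(16e^{48})^K(1+u^2)^{-3K/2}\exp\Big(K-\frac{AK}{16(1+u^2)}\Big)\,du
\leq\int_\R\frac{\kappa(u)^K}{1+u^2}\,du,
\]
where
\[
\kappa(u)=\frac{16e^{49}}{(1+u^2)^{1/2}}\exp\Big(-\frac A{16(1+u^2)}\Big)\ll A^{-1/2}.
\]
This contribution is also $o(1)$. Therefore $H=o(1)$.

\smallskip
\emph{The bound for $P$.} Let $w_*=x_*+iy_*$ be the point in Lemma~\ref{LemCusp}(2). We now use the contour $\calC_*=\calC(x_*,y_*/2)$ and the kernel
\[
\Psi_*(w)=\frac{E(w-w_*)\,e^{-3i\sigma(w-w_*)}}{2\pi i(w-w_*)}.
\]
We may deform $\calC_*$ to the line $\im w=y_*/2$ without crossing $w_*$. On that line we have $1/(i(w-w_*))=\int_0^\infty e^{-is'(w-w_*)}\,ds'$, and so Fourier inversion gives
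\[
\int_{\calC_*}\Psi_*(w)e^{isw}\,dw=e^{isw_*}\int_{3\sigma-s}^\infty\varrho(s')\,ds'.
\]
The last integral lies in $[0,1]$ and equals $1$ for $s\geq4\sigma$. Hence
\begin{equation}\label{EqP}
P\leq|F(w_*)|\leq H+\Big|\int_{\calC_*}F(w)\Psi_*(w)\,dw\Big|.
\end{equation}

On $\calC_*$ we have $y-y_*=4\nu(t)-y_*/2$, and therefore
\[
|y-y_*|+3(y-y_*)-24\nu(t)\leq-y_*.
\]
We also have $|w-w_*|\geq y_*/4$. Indeed, if $|t|\leq y_*/4$ then $4\nu(t)\leq y_*/4$. For $A\geq40$ it follows that $|w-w_*|\geq\eta$. Since $|x_*|\leq1$, the contribution of the rays to \eqref{EqP} is again bounded by \eqref{EqRays}. With $t=\eta u$, the arc contributes
\begin{equation}\label{EqArc}
\ll16^Ke^{-\sigma y_*}\int_{|u|\leq\delta/\eta}\frac{|F(w)|}{(1+u^2)^{2K}}\,du.
\end{equation}

If $y_*\geq1/2$, then \eqref{EqLine} holds on the arc, and \eqref{EqArc} is
\[
\ll16^K\exp(3C_4Kr-\sigma/2)=o(1).
\]
If $y_*<1/2$, then $4x_*^2\leq4y_*^4\leq y_*/2\leq1/4$, so Lemma~\ref{LemCusp}(1) holds on the arc. There we have
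\[
\frac{|w|}y\leq1+\frac{|t|+y_*^2}{y_*/2}\leq2+2|u|\leq3(1+u^2)^{1/2}.
\]
Since $\sigma y_*\geq4AK/5$, the expression \eqref{EqArc} is $\ll(48e^{-4A/5})^K=o(1)$.

In both cases $P\leq H+o(1)=o(1)$. For large $A$, this contradicts $\max(H,P)=1$.
\end{proof}

\section{Forms with a late sign change}\label{SecLower}

In this section, we give one construction for each term in Theorem~\ref{ThmSharp}. Throughout, $k$ is even and $S_k(\Gamma_0(N))\neq\{0\}$.

\begin{lemma}\label{LemDim}
We have $\fn(k,N)\gg k\psi(N)$.
\end{lemma}

\begin{proof}
Let $D=\dim S_k(\Gamma_0(N))$. This space has a basis with rational coefficients, so it contains a nonzero form with real coefficients such that $a(n)=0$ for $n<D$. Hence $\fn(k,N)>D$. The dimension formula (see~\cite{Martin}) gives
\[
D=\frac{k-1}{12}\psi(N)+O\big(\sqrt N\,d(N)\big).
\]
This proves the lemma for all but finitely many pairs $(k,N)$, and the remaining pairs affect only the implied constant.
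\end{proof}

The next lemma adapts the level one example of Jenkins and Rouse~\cite{Jenkins-Rouse}. We attach the Poincar\'e series to the cusp $0$, which removes their condition on $k$ modulo $4$.

\begin{lemma}\label{LemPoincare}
If $k\geq4$ and $N\geq2$, then $\fn(k,N)>(k-1)^2N/(64\pi^2)$.
\end{lemma}

\begin{proof}
We may assume that $(k-1)^2N\geq64\pi^2$. Let $f$ be the image under the Fricke involution of the Poincar\'e series of weight $k$ and index $1$ for $\Gamma_0(N)$. The cusps $0$ and $\infty$ are inequivalent, so the standard formula~\cite[Chapters 3 and 4]{Iwaniec} for the coefficients of $f$ has no diagonal term. It reads
\[
i^ka(n)=\frac{2\pi n^{(k-1)/2}}{\sqrt N}\sum_{\substack{v\geq1\\ \gcd(v,N)=1}}\frac{S(\overline N,n;v)}v\,J_{k-1}\Big(\frac{4\pi}v\sqrt{\frac nN}\Big).
\]
Here $\overline N$ is the inverse of $N$ modulo $v$, and $J_{k-1}$ is the Bessel function. The Kloosterman sum $S(\overline N,n;v)$ is real, has absolute value at most $v$, and equals $1$ when $v=1$.

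Let $\ell=k-1$, and let $j_1<j_2<\cdots$ be the positive zeros of $J_\ell$. We have $j_1>\ell$ and $\sum j_m^{-2}=1/(4\ell+4)$ by~\cite[Chapter 15]{Watson}. So for $0<x\leq\ell/2$ the value $J_\ell(x)$ is positive, and the product formula for $J_\ell$ gives
\[
\frac{xJ_\ell'(x)}{J_\ell(x)}=\ell-\sum_m\frac{2x^2}{j_m^2-x^2}\geq\ell-\frac{2x^2}{3(\ell+1)}\geq\frac{5\ell}6>2.
\]
It follows that $0<J_\ell(x/v)\leq v^{-2}J_\ell(x)$. Since $\sum_{v\geq2}v^{-2}<1$, we obtain $i^ka(n)>0$ whenever $n\geq1$ and $4\pi\sqrt{n/N}\leq\ell/2$. In particular $f\neq0$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmSharp}]
The upper bound is Theorem~\ref{ThmUpper}. For $k\geq4$ the lower bound follows from Lemmas~\ref{LemDim} and~\ref{LemPoincare}. For $k=2$, Lemma~\ref{LemDim} suffices.
\end{proof}

\section{Applications and generalizations}\label{SecApplications}

We conclude with two consequences of Theorem~\ref{ThmUpper} and a version for $\Gamma_1(N)$.

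\subsection{Positive principal parts}

We use the following form of Serre duality. A polynomial $\sum_{n\geq1}c(n)q^{-n}$ is the principal part of a weakly holomorphic form of weight $2-k$ for $\Gamma_0(N)$, with no poles away from $\infty$, if and only if $\sum c(n)a(n)=0$ for every $\sum a(n)q^n\in S_k(\Gamma_0(N))$. This is a case of a theorem of Borcherds~\cite[Theorem 3.1]{Borcherds}. The scalar version with poles at one cusp can be read off from the canonical bases of Griffin, Jenkins, and Molnar~\cite[Section 4]{GJM}.

\begin{proof}[Proof of Theorem~\ref{ThmDual}]
Let $V\subseteq\R^X$ be the space of vectors $(a(1),\dots,a(X))$ coming from cusp forms with real coefficients. By Theorem~\ref{ThmUpper}, it is disjoint from the simplex of nonnegative vectors with sum $1$. Separating these two sets by a hyperplane gives a vector in $V^\perp$ whose entries are all positive. Since $V$ is defined over $\Q$, the rational vectors are dense in $V^\perp$. So we may take the entries to be positive integers $c(1),\dots,c(X)$, and the criterion above gives the required form.
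\end{proof}

\subsection{Quadratic forms}

For a positive definite integral quadratic form $Q$, let $r_Q(n)$ be the number of representations of $n$ by $Q$.

\begin{corollary}
Let $Q_1$ and $Q_2$ be positive definite integral quadratic forms in $m$ variables, with the same determinant and with levels dividing $N$. If $r_{Q_1}(n)\leq r_{Q_2}(n)$ for all $n\leq C(m^2N+m\psi(N))$, then $r_{Q_1}(n)=r_{Q_2}(n)$ for all $n$.
\end{corollary}

\begin{proof}
The two theta series lie in the same space $M_{m/2}(N,\chi)$. By Poisson summation, their values at the cusp $0$ depend only on $m$ and the determinant. If their difference were nonzero, it would contradict Theorem~\ref{ThmUpper}.
\end{proof}

\subsection{The groups $\Gamma_1(N)$}

The following theorem applies, for example, to the real parts of the coefficients of a cusp form with arbitrary character.

\begin{theorem}
Let $k$ be a positive integer. Suppose that $f\in M_k(\Gamma_1(N))$ is nonzero, has real coefficients, and vanishes at the cusp $0$. Then $\fn(f)\ll k^2N+kN^2$.
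\end{theorem}

\begin{proof}
Put $r=N$, and replace the condition $\gcd(v,N)=1$ by $v\equiv1\pmod N$ in the definitions of admissible fractions and of $\calV_t$. Then \eqref{EqFord} still holds. The only other step of Sections~\ref{SecSetup}--\ref{SecMain} which depends on the set of denominators is Lemma~\ref{LemMass}.

Since $\varphi(v)/v\geq1-\sum_{p\mid v}1/p$ and $\sum_pp^{-2}<1/2$, we have
\[
\sum_{v\in\calV_t}\frac{\varphi(v)}v\geq\frac{2^{t-1}}N-1-\sum_{p<2^t}\frac1p\Big(\frac{2^{t-1}}{Np}+1\Big)\geq\frac{2^{t-2}}N-O(t).
\]
Hence $\rho_t\gg1/N$ once $2^t$ exceeds a sufficiently large multiple of $N^2$. As $\rho_1\gg1$, it follows that $\mu(t)\gg1+t/N$. Finally, $\lambda_t\ll1/N+2^{-t}\ll\mu(t)/t$. So Lemma~\ref{LemMass} holds with $r=N$, and the rest of the proof is unchanged.
\end{proof}

\end{document}
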